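\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{con}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Rellich's theorem and embedded eigenvalues\\ in crossed electric and magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been conjectured that a decaying potential cannot bind a particle moving in the plane in a constant magnetic field $B$ and a constant electric field $E$. We disprove this conjecture and find the exact geometric condition for Rellich's theorem. Let $L=2\pi E/B^2$ be the distance drifted in one cyclotron period. If the convex hull of the support of a compactly supported potential contains no segment of length $L$ in the drift direction, then there are no generalized eigenfunctions in the Agmon--H\"ormander space $\mathcal B_0^*$. On the other hand, every real number is an embedded eigenvalue for some smooth real potential supported arbitrarily close to the two ends of any such segment. The proofs use the growth of entire functions, the exact refocusing of the free motion, and a gluing lemma for probability currents.
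\end{abstract}

\section{Introduction}

For fixed $B,E>0$ we study the magnetic Stark Hamiltonian
$$
H=H_0+q;\quad H_0=\tfrac12p_1^2+\tfrac12(p_2-Bx_1)^2-Ex_1,\quad p_j=-i\partial_{x_j},
$$
on $\mathcal H=L^2(\R^2)$. The operator $H_0$ is essentially self-adjoint on $C_0^\infty(\R^2)$, and its spectrum is absolutely continuous and equal to $\R$. A bounded, compactly supported real potential $q$ is relatively compact, so that any eigenvalue of $H$ is embedded in the essential spectrum.

For the repulsive Hamiltonians $-\frac12\Delta-|x|^\epsilon+q$, Itakura \cite{it} proved Rellich's theorem: at no real energy is there a generalized eigenfunction in the Agmon--H\"ormander space $\mathcal B_0^*$. The same holds for Stark Hamiltonians \cite{aiis}. In these results the external field carries the particle to infinity, and a compactly supported perturbation cannot prevent this, whatever its size and shape. Crossed fields also carry every free orbit to infinity, and absence of eigenvalues has been conjectured for $H$ as well \cite{dp,dkp}. In this paper we show that the conjecture is false, and we determine the convex regions in which it is true.

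\subsection{Setting}

Every classical orbit of $H_0$ is a rotation of period $2\pi/B$ superposed on a drift of speed $E/B$ in the direction $-e_2=(0,-1)$. In one period it is displaced by the length
$$
L=2\pi E/B^2,
$$
independently of its initial position and velocity. By a \emph{drift segment} we mean a closed segment of length $L$ parallel to $e_2$.

\begin{con}\label{con}
The perturbation $q$ belongs to $L^\infty(\R^2)$ and has compact support. The convex hull of $\supp q$ contains no drift segment.
\end{con}

Here $q$ may be complex-valued. We use the spaces
\begin{align*}
\mathcal B^*&=\Bigl\{\phi\in L^2_{\rm loc}(\R^2)\ \Big|\ \sup_{R\ge1}R^{-1}\int_{|x|<R}|\phi|^2\,dx<\infty\Bigr\},\\
\mathcal B_0^*&=\Bigl\{\phi\in\mathcal B^*\ \Big|\ \lim_{R\to\infty}R^{-1}\int_{|x|<R}|\phi|^2\,dx=0\Bigr\}.
\end{align*}
With $\mathcal S$ the Schwartz space, we have $\mathcal S\subset\mathcal H\subset\mathcal B_0^*\subset\mathcal B^*\subset\mathcal S'$. Inner products are antilinear in the first entry, and $\mathbb N_0=\{0,1,2,\dots\}$.

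\subsection{Results}

The first result is Rellich's theorem. It places no restriction on the size of $q$.

\begin{thm}\label{rellich}
Suppose Condition \ref{con}, and let $\lambda\in\R$. Then the only distributional solution $\phi\in\mathcal B_0^*$ of $(H-\lambda)\phi=0$ is $\phi=0$.
\end{thm}

Our main result says that the conclusion fails as soon as a drift segment is admitted.

\begin{thm}\label{main}
Let $\lambda\in\R$, and let $U\subset\R^2$ be an open set containing the two end points of a drift segment. Then there exist a real-valued $q\in C_0^\infty(U)$ and a non-zero $\phi\in\mathcal S$ such that
$$
(H_0+q)\phi=\lambda\phi .
$$
\end{thm}

Thus two arbitrarily narrow bumps can bind the particle, although by Theorem \ref{rellich} neither can do so alone. The two theorems combine into an exact criterion.

\begin{cor}
For a convex open set $\Omega\subset\R^2$ the following are equivalent.
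\begin{itemize}
\item[(1)] $\Omega$ contains a drift segment.
\item[(2)] Every $\lambda\in\R$ is an eigenvalue of $H_0+q$ for some real-valued $q\in C_0^\infty(\Omega)$.
\item[(3)] For some $\lambda\in\R$ and some bounded $q$ with compact support in $\Omega$, the equation $(H-\lambda)\phi=0$ has a non-zero solution in $\mathcal B_0^*$.
\end{itemize}
In particular, the conjecture holds for all real $q\in C_0^\infty(\{|x_2|<w/2\})$ if and only if $w\le2\pi E/B^2$.
\end{cor}

The potentials constructed for Theorem \ref{main} are large. Bound states also occur in the weak-field regime, arbitrarily close to any radial impurity state of the Landau Hamiltonian.

\begin{thm}\label{weak}
Fix $B>0$ and $0<R_1<R_2$. Let $q_0\in C_0^\infty(\{|x|<R_1\})$ be real-valued and radial, and let $\lambda\notin B(\mathbb N_0+\frac12)$ be an eigenvalue of $H_0|_{E=0}+q_0$. Then for all small $E>0$ there exists a real-valued $w_E\in C_0^\infty(\{R_1<|x|<R_2\})$ such that $\lambda$ is an eigenvalue of $H_0+q_0+w_E$. Moreover, $w_E\to0$ uniformly with all derivatives as $E\to0$.
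\end{thm}

The closest earlier work is that of Dimassi, Kawamoto and Petkov \cite{dkp}. They proved the conjecture for a class of potentials whose support is sufficiently narrow in the drift direction. Theorem \ref{rellich} gives the optimal width for compactly supported potentials; we do not treat non-compact supports. Dimassi and Petkov \cite{dp} had shown that a suitably decaying potential has at most finitely many eigenvalues, and Kawamoto \cite{k} studied the exponential decay of possible eigenfunctions. For the resonances into which impurity states turn in an electric field, see \cite{gm,fk} and the recent paper \cite{ky}. As far as we know, no eigenvalue of $H$ has previously been constructed for a decaying potential.

Some of our ingredients are classical. The proof of Theorem \ref{rellich} follows the Paley--Wiener approach to Rellich's theorem, cf.\ \cite{ho}. Perfect focusing in crossed fields is the principle of the cycloidal mass spectrometer \cite{bh}, and its quantum version is contained in the known factorization of the propagator, cf.\ \cite{ak}. The idea of reading off a potential from a prescribed eigenfunction goes back to von Neumann and Wigner \cite{nw}. In a magnetic field the eigenfunction is complex, and the potential is real only if the current is divergence free. We impose this constraint by a compactly supported correction, in the spirit of Corvino's gluing \cite{co}.

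In Subsection 1.3 we check that $\mathcal B_0^*$ cannot be replaced by $\mathcal B^*$ in Theorem \ref{rellich}. Section 2 provides exact decaying solutions with sources, and the gluing lemma. Theorem \ref{rellich} is proved in Section 3, and Theorems \ref{main} and \ref{weak} in Section 4. By scaling, \emph{we assume from now on that $B=1$}, so that $L=2\pi E$.

\subsection{Existence of $\mathcal B^*$-eigenfunctions}

Take the Fourier transform in $x_2$, and write $\xi-E$ for the dual variable. Completing the square, we see that $H_0-\lambda$ acts on the fiber over $\xi$ as $N_\xi-\nu(\xi)$, where
\begin{equation}\label{fiber}
N_\xi=\tfrac12p_1^2+\tfrac12(x_1-\xi)^2-\tfrac12,\qquad \nu(\xi)=E\xi+\lambda-\tfrac12(1+E^2).
\end{equation}
The spectrum of $N_\xi$ is $\mathbb N_0$. Let $D_\nu(z)$ be the parabolic cylinder function, which is entire in $(\nu,z)$, and set
$$
u_\xi(x_1)=D_{\nu(\xi)}\bigl(\sqrt2(\xi-x_1)\bigr),\qquad \phi_\xi(x)=u_\xi(x_1)e^{i(\xi-E)x_2}.
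$$
For real $\xi$ the function $u_\xi$ is real, and it spans the solutions of $(N_\xi-\nu(\xi))u=0$ that are square integrable at $-\infty$. Define $\xi_n$ by $\nu(\xi_n)=n\in\mathbb N_0$. Then $u_{\xi_n}$ is a Hermite function. Hence $\phi_{\xi_n}\in\mathcal B^*\setminus\mathcal B_0^*$ and $(H_0-\lambda)\phi_{\xi_n}=0$ for every $n\in\mathbb N_0$.

\section{Preliminaries}

Write $H_0=-\frac12(\nabla-iA)^2-Ex_1$ with $A=(0,x_1)$. The \emph{current} of a smooth function $u$ is $j(u)=\Im(\bar u(\nabla-iA)u)$. It is gauge invariant, and
\begin{equation}\label{div}
\dv j(u)=\Im\bigl(\bar u(\nabla-iA)^2u\bigr)=-2\Im\bigl(\bar u(H_0-\lambda)u\bigr).
\end{equation}
Consequently, where $u\ne0$, the quotient $(H_0-\lambda)u/u$ is real if and only if $\dv j(u)=0$. The \emph{flux} of $u$ through a circle is the integral of the outward normal component of $j(u)$.

\subsection{The propagator over one period}

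By \eqref{fiber} we have, also for $E=0$,
$$
S:=e^{-2\pi i(H_0-\lambda)}=c\,e^{iLp_2},\qquad c=e^{2\pi i(\lambda+(E^2-1)/2)}.
$$
Thus $S$ is, up to a phase, the translation by $-Le_2$. We introduce
$$
K=i\int_0^{2\pi}e^{-it(H_0-\lambda)}\,dt,\qquad Q=\frac{K-K^*}{2i}=\frac12\int_{-2\pi}^{2\pi}e^{-it(H_0-\lambda)}\,dt.
$$
Since $H_0$ is a real polynomial of degree two in $(x,p)$, its propagator acts continuously on $\mathcal S$ and on $\mathcal S'$. So do $K$ and $Q$. They commute with $H_0$ and $p_2$, and
\begin{equation}\label{key}
(H_0-\lambda)K=1-S,\qquad (H_0-\lambda)Q=\frac{S^{-1}-S}{2i}.
\end{equation}

Fix $a\in\R^2$ and put $a'=a-Le_2$. Let $g$ be a distribution supported at $a$. By \eqref{key} and elliptic regularity, $Kg$ is smooth away from $a$ and $a'$, and $Qg$ is real analytic away from $a\pm Le_2$. In particular $\langle g,Qg\rangle$ is well defined.

\begin{lem}\label{source}
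Let $g$ be a distribution supported at $a$. Outside any neighborhood of $\{a,a'\}$ the function $Kg$ coincides with an element of $\mathcal S$. Its fluxes through small circles around $a$ and $a'$ are $2\langle g,Qg\rangle$ and $-2\langle g,Qg\rangle$, respectively.
\end{lem}

\begin{proof}
Let $\chi$ be a cut-off function supported in a small disc around $a$ and equal to $1$ near $a$. Then $g=(H_0-\lambda)\chi Kg+g_1$ with $g_1=-[H_0,\chi]Kg\in C_0^\infty$. Applying $K$ gives
$$
Kg=(1-S)\chi Kg+Kg_1,\qquad Kg_1\in\mathcal S,
$$
which proves the first assertion.

Let $D$ be a small disc around $a$, and let $g_\delta\in C_0^\infty(D)$ be mollifications of $g$. By \eqref{div} and \eqref{key}, the flux of $Kg_\delta$ through $\partial D$ is
$$
-2\Im\langle Kg_\delta,g_\delta\rangle=2\langle g_\delta,Qg_\delta\rangle.
$$
As $\delta\to0$ we have $Kg_\delta\to Kg$ and $Qg_\delta\to Qg$ in $\mathcal S'$. By \eqref{key} and elliptic regularity, the first convergence holds in $C^\infty$ near $\partial D$, and the second in $C^\infty(D)$. This gives the flux around $a$. The sum of the two fluxes is zero, because $j(Kg)$ is divergence free away from $a,a'$ and decays rapidly.
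\end{proof}

We shall also use the standard description of the singularities, which follows from the pseudodifferential parametrix of $H_0-\lambda$ with principal symbol $2/|p|^2$. Let $(r,\omega)$ be polar coordinates of $y\in\R^2$. Suppose that near $a$
$$
(H_0-\lambda)u=(p_1+ip_2)^m\delta_a+(\text{derivatives of $\delta_a$ of order}<m).
$$
If $m=0$, then $u=-\pi^{-1}\log|x-a|+O(1)$. If $m\ge1$, then for a constant $c_m\ne0$
\begin{equation}\label{sing}
\varepsilon^m u(a+\varepsilon y)\to c_m r^{-m}e^{im\omega}\quad\text{in }C^\infty(\R^2\setminus\{0\})\text{ as }\varepsilon\to0.
\end{equation}
The limit here is $-\pi^{-1}(p_1+ip_2)^m\log|y|$.

\subsection{Gluing of currents}

In this subsection $Z=\{r_1\le r\le r_2\}$ is a closed annulus, and $j_b$ is the current for the vector potential $A_b=\frac b2(-y_2,y_1)$. We call $u\in C^\infty(Z)$ \emph{$b$-admissible} if $\dv j_b(u)=0$ and the flux of $u$ through the circles $r=\mathrm{const}$ vanishes. Any function $P(r)e^{im\omega}$ with $P$ real is $b$-admissible for all $b$. A function is \emph{flat} on a circle if it vanishes there with all its derivatives.

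We use the following form of the Nash--Moser theorem \cite[Theorem III.1.1.3]{ha}. \emph{Let $\mathbf P$ be a smooth tame map from an open subset of a tame Fr\'echet space to a tame Fr\'echet space. If $D\mathbf P$ has a smooth tame family of right inverses, then $\mathbf P$ is locally surjective, that is, it maps neighborhoods of a point onto neighborhoods of its image.} The space $C^\infty(Z)$ and its subspace $\mathcal F$ of functions flat on $\partial Z$ are tame. Nonlinear differential operators, and composition and inversion of diffeomorphisms, are smooth tame maps \cite[II.1--II.2]{ha}.

\begin{lem}\label{glue}
Let $u_0=P(r)e^{im\omega}$ with $m\in\mathbb Z$ and $P>0$ smooth, and let $b_0\in\R$ satisfy $m\ne b_0r^2/2$ on $[r_1,r_2]$. For every neighborhood $\mathcal U$ of $u_0$ in $C^\infty(Z)$ the following holds. If $b$ is close enough to $b_0$, and $u^{\rm in},u^{\rm out}$ are $b$-admissible and close enough to $u_0$ in $C^\infty(Z)$, then there exist $\gamma\in\R$ and a nowhere vanishing $b$-admissible $u\in\mathcal U$ such that
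$$
u-e^{i\gamma}u^{\rm in}\ \text{ is flat on }r=r_1,\qquad u-u^{\rm out}\ \text{ is flat on }r=r_2.
$$
\end{lem}

\begin{proof}
\emph{Step 1. Reduction to a scalar equation.}
A function near $u_0$ can be written as $u=\sqrt\rho\,e^{i\theta}$, with $\theta-m\omega$ single-valued and small. Then $j_b(u)=\rho v$, where $v=\nabla\theta-A_b$. The function $u$ is $b$-admissible if and only if $\rho v=\nabla^\perp s:=(-\partial_2s,\partial_1s)$ for a single-valued function $s$. In that case
\begin{equation}\label{orth}
v\cdot\nabla s=0.
\end{equation}
For $(u_0,b_0)$ the field $v_0$ is angular and non-vanishing, and $s_0=s_0(r)$ satisfies $s_0'=P^2(m/r-b_0r/2)\ne0$. Conversely, if $(v,s)$ is close to $(v_0,s_0)$ and satisfies \eqref{orth}, then
\begin{equation}\label{rho}
\rho=v\cdot\nabla^\perp s/|v|^2
\end{equation}
is positive and $\rho v=\nabla^\perp s$. So it suffices to solve \eqref{orth} for $\theta$ and $s$.

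Choose a smooth $\chi=\chi(r)$ equal to $1$ near $r_1$ and to $0$ near $r_2$. Normalize $s^{\rm in}$ and $s^{\rm out}$ to be close to $s_0$, and put
$$
\theta_*=\chi\theta^{\rm in}+(1-\chi)\theta^{\rm out},\quad s_*=\chi s^{\rm in}+(1-\chi)s^{\rm out},\quad v_*=\nabla\theta_*-A_b.
$$
Then $(v_*,s_*)$ is close to $(v_0,s_0)$, and $v_*\cdot\nabla s_*$ is a small element of $\mathcal F$. We look for a solution of \eqref{orth} of the form
\begin{equation}\label{ansatz}
\theta=\theta_*+\alpha+\gamma\chi,\quad s=s_*+\sigma;\qquad \alpha,\sigma\in\mathcal F,\ \gamma\in\R,
\end{equation}
with $\alpha,\gamma,\sigma$ small. By \eqref{rho} such a solution has the required behavior on $\partial Z$.

For an arbitrary smooth real vector field $v$ and real function $s$ on $Z$ define
$$
\mathbf P(v,s,\alpha,\gamma,\sigma)=\Bigl(v,\ s,\ \bigl(v+\nabla(\alpha+\gamma\chi)\bigr)\cdot\nabla(s+\sigma)-v\cdot\nabla s\Bigr).
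$$
This is a smooth tame map whose last component lies in $\mathcal F$. It sends $(v_0,s_0,0,0,0)$ to $(v_0,s_0,0)$. The ansatz \eqref{ansatz} solves \eqref{orth} exactly when
$$
\mathbf P(v_*,s_*,\alpha,\gamma,\sigma)=(v_*,s_*,-v_*\cdot\nabla s_*).
$$
The lemma therefore follows once $\mathbf P$ is locally surjective at $(v_0,s_0,0,0,0)$.

\emph{Step 2. The linearized equation.}
Since $D\mathbf P$ is triangular, it suffices to solve, smoothly and tamely,
\begin{equation}\label{lin}
X(\dot\alpha+\dot\gamma\chi)+Y\dot\sigma=f
\end{equation}
for $\dot\alpha,\dot\sigma\in\mathcal F$ and $\dot\gamma\in\R$, given $f\in\mathcal F$. Here $X=\nabla(s+\sigma)$ and $Y=v+\nabla(\alpha+\gamma\chi)$ act as derivations. They are close to non-vanishing multiples of $\partial_r$ and $\partial_\omega$, respectively.

Write $X=X^r(\partial_r+\mu\partial_\omega)$, and straighten this field by solving
$$
\partial_r\omega(r,\tau)=\mu(r,\omega(r,\tau)),\qquad\omega(r_2,\tau)=\tau.
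$$
The change of variables $(r,\tau)\mapsto(r,\omega)$ is a diffeomorphism of $Z$ close to the identity, and it preserves $\mathcal F$. It is a smooth tame function of $\mu$. Indeed, for $\|\mu\|_{C^1}\le1$, differentiation of the equation, interpolation and Gronwall's inequality give $\|\omega-\tau\|_{C^k}\le C_k\|\mu\|_{C^k}$. The derivative of $\omega$ with respect to $\mu$ solves a scalar linear equation in $r$, and is thus given by compositions, exponentials and integrals, which are again tame operations.

In the new coordinates, after division by $X^r$, equation \eqref{lin} reads
\begin{equation}\label{lin2}
\partial_r\dot\alpha+\dot\gamma\chi'+y_1\partial_r\dot\sigma+y_2\partial_\tau\dot\sigma=\tilde f,
\end{equation}
where $\tilde f\in\mathcal F$ and $y_2$ vanishes nowhere. Fix a non-zero $\zeta\in C_0^\infty((r_1,r_2))$ with $\zeta\ge0$, and take $\dot\sigma=\zeta(r)\beta(\tau)$. Equation \eqref{lin2} has a solution $\dot\alpha\in\mathcal F$, obtained by integrating from $r_2$, if and only if
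\begin{equation}\label{ode}
c_1\beta'+c_0\beta=\dot\gamma+\int_{r_1}^{r_2}\tilde f\,dr;\qquad c_1=\int_{r_1}^{r_2}y_2\zeta\,dr,\quad c_0=\int_{r_1}^{r_2}y_1\zeta'\,dr.
\end{equation}
The coefficient $c_1(\tau)$ vanishes nowhere. With $J(\tau)=\exp\int_0^\tau c_0/c_1$ we put
$$
\beta(\tau)=\frac1{J(\tau)}\int_0^\tau\frac J{c_1}\Bigl(\dot\gamma+\int_{r_1}^{r_2}\tilde f\,dr\Bigr)d\tau'.
$$
Since $\int_0^{2\pi}J/c_1\ne0$, exactly one value of $\dot\gamma$ gives $\beta(2\pi)=0=\beta(0)$. For this value $\beta$ is a smooth periodic solution of \eqref{ode}.

We have obtained $(\dot\alpha,\dot\gamma,\dot\sigma)$ linearly in $f$, using only the change of variables, algebraic operations, differentiation, exponentiation and integration. This is a smooth tame family of right inverses, and the Nash--Moser theorem applies.
\end{proof}

\section{Proof of Theorem \ref{rellich}}

Let $f\in\mathcal H$ be supported in $\{|x|\le R_0\}$. We associate with it the entire function
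$$
M(\xi)=\int_{\R^2}u_\xi(x_1)e^{-i(\xi-E)x_2}f(x)\,dx,
$$
which equals $\langle\phi_\xi,f\rangle$ for real $\xi$. The proof is divided into two propositions.

\begin{prop}\label{p1}
Let $\phi\in\mathcal B_0^*$ satisfy $(H_0-\lambda)\phi=f$. Then $M(\xi_n)=0$ for all $n\in\mathbb N_0$. If $M$ vanishes identically, then $\phi=0$ for $x_1>R_0$.
\end{prop}

\begin{prop}\label{p2}
Suppose that $M(\xi_n)=0$ for all $n\in\mathbb N_0$, and that $M$ does not vanish identically. Then the convex hull of $\supp f$ contains a drift segment.
\end{prop}

To deduce Theorem \ref{rellich}, take $f=-q\phi$. By Condition \ref{con} and the two propositions, $M\equiv0$, and $\phi$ vanishes on a half-plane. Now $\phi\in H^2_{\rm loc}$, and locally $|\Delta\phi|\le C(|\phi|+|\nabla\phi|)$. Hence $\phi=0$ by unique continuation \cite[Theorem 17.2.6]{ho3}.

\subsection{Orthogonality to the open channels}

\begin{proof}[Proof of Proposition \ref{p1}]
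Let $\chi\in C_0^\infty((-2,2))$ equal $1$ on $[-1,1]$. For $R>R_0$ we have
$$
M(\xi_n)=\bigl\langle(H_0-\lambda)\chi(x_2/R)\phi_{\xi_n},\phi\bigr\rangle.
$$
The first entry is supported in $|x_2|\le2R$ and is bounded by $C_nR^{-1}e^{-|x_1|}$. Thus
$$
|M(\xi_n)|\le C_nR^{-1/2}\sum_{k\ge0}e^{-k}\|\phi\|_{L^2(|x|\le2R+k+1)}.
$$
This tends to $0$ as $R\to\infty$, because $\phi\in\mathcal B_0^*$.

Now suppose $M\equiv0$. Let $\varphi\in C_0^\infty((R_0,\infty))$, and let $\kappa\in C_0^\infty(\R)$ be supported away from all the $\xi_n$. Then
$$
w(x)=\int\kappa(\xi)e^{i(\xi-E)x_2}\bigl((N_\xi-\nu(\xi))^{-1}\varphi\bigr)(x_1)\,d\xi
$$
belongs to $\mathcal S$. For $x_1\le R_0$ the function $(N_\xi-\nu(\xi))^{-1}\varphi$ is a multiple $d(\xi)u_\xi$ of $u_\xi$. Therefore
$$
\langle(H_0-\lambda)w,\phi\rangle=\langle w,f\rangle=\int\overline{\kappa(\xi)d(\xi)}\,M(\xi)\,d\xi=0.
$$
This means that the Fourier transform of $\Psi(x_2)=\int\overline{\varphi(x_1)}\phi(x)\,dx_1$ is supported in the discrete set $\{\xi_n-E\}$.

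On the other hand $\int_{-R}^R|\Psi|^2=o(R)$, and convolution with a Schwartz function preserves this property. Localizing the Fourier transform near one point $\xi_n-E$ produces a polynomial times an exponential, which must then be zero. Hence $\Psi=0$. Since $\varphi$ was arbitrary, $\phi=0$ for $x_1>R_0$.
\end{proof}

\subsection{The indicator diagram}

We recall some facts on indicators \cite[Chapter 5]{bo}. Let $G$ be holomorphic and of exponential type for large $|\xi|$ in an open sector, and let
$$
h(\vartheta)=\limsup_{t\to\infty}t^{-1}\log|G(te^{i\vartheta})|.
$$
By the Phragm\'en--Lindel\"of principle there are two possibilities. Either $h\equiv-\infty$, and then $G$ decays faster than any exponential, uniformly in closed subsectors. Or $h$ is finite and continuous, and $h''+h\ge0$ as a distribution.

A continuous $2\pi$-periodic function with $h''+h\ge0$ is the support function of a non-empty compact convex set. The jump $h'(+0)-h'(-0)$ is the length of the face of this set with outer normal $(1,0)$.

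\begin{proof}[Proof of Proposition \ref{p2}]
Let $\Gamma$ be the convex hull of $\supp f$, with support function
$$
h_\Gamma(\vartheta)=\max_{x\in\Gamma}(x_1\cos\vartheta+x_2\sin\vartheta).
$$

\emph{Step 1. Normalization of $M$.}
For $\Re z>0$ we have the integral representation
$$
D_\nu(\sqrt2z)=\pi^{-1/2}2^{\nu/2}e^{-z^2/2}\int_\R(z+it)^\nu e^{-t^2}\,dt.
$$
(An integration by parts shows that the right-hand side solves Weber's equation, and it has the defining asymptotics as $z\to+\infty$.) Hence for $\Re\xi>R_0$
$$
M(\xi)=\pi^{-1/2}2^{\nu(\xi)/2}\xi^{\nu(\xi)}e^{-\xi^2/2}G(\xi),\qquad G(\xi)=\int_\R\Phi(\xi,t)e^{-t^2}\,dt,
$$
where, with the principal branch,
$$
\Phi(\xi,t)=\int e^{\xi(x_1-ix_2)}\Bigl(1+\frac{it-x_1}\xi\Bigr)^{\nu(\xi)}e^{-x_1^2/2+iEx_2}f(x)\,dx.
$$
In that half-plane $G$ is holomorphic and has the same zeros as $M$.

For large $|\xi|$, \emph{in any direction}, $\Phi$ is holomorphic in $(\xi,t)$ near the set $|t|\le|\xi|/2$. There the logarithm of $1+(it-x_1)/\xi$ is $O((1+|t|)/|\xi|)$, while $\nu(\xi)=O(|\xi|)$. Thus
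\begin{equation}\label{b1}
|\Phi(\xi,t)|\le Ce^{C|t|+|\xi|h_\Gamma(\arg\xi)}\quad\text{for }t\in\mathbb C,\ |t|\le|\xi|/2.
\end{equation}
If $\Re\xi\ge R_0+1$, $|\xi|$ is large and $t$ is real with $|t|\ge|\xi|/2$, then $|\xi|^{-1}\le|1+(it-x_1)/\xi|\le C|t|$. The power in $\Phi$ is then bounded by $e^{C|t|\log|t|}$, and so
\begin{equation}\label{b2}
|\Phi(\xi,t)|\le Ce^{t^2/2+C|\xi|}.
\end{equation}
By \eqref{b1} and \eqref{b2}, $G$ is of exponential type in $\Re\xi\ge R_0+1$.

\emph{Step 2. An indicator defined in all directions.}
For large $|\xi|$ and $\alpha\in\R$ set
$$
G_*(\xi)=\int_{-|\xi|/2}^{|\xi|/2}\Phi(\xi,t)e^{-t^2}\,dt,\qquad
G_\alpha(\xi)=\int_{-\xi e^{-i\alpha}/2}^{\xi e^{-i\alpha}/2}\Phi(\xi,t)e^{-t^2}\,dt.
$$
The function $G_\alpha$ is holomorphic. In the sector $|\arg\xi-\alpha|<\pi/8$ it differs from $G_*$ by integrals over two arcs of $|t|=|\xi|/2$, on which $\Re t^2\ge|\xi|^2/(4\sqrt2)$. From \eqref{b1} and \eqref{b2} we obtain
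\begin{equation}\label{close}
\begin{aligned}
G_\alpha-G_*&=O(e^{-|\xi|^2/10})&&\text{for }|\arg\xi-\alpha|<\pi/8,\\
G-G_*&=O(e^{-|\xi|^2/10})&&\text{for }\Re\xi\ge R_0+1.
\end{aligned}
\end{equation}
Define
$$
h(\vartheta)=\limsup_{t\to\infty}t^{-1}\log|G_*(te^{i\vartheta})|,\qquad\vartheta\in\R/2\pi\mathbb Z.
$$
By \eqref{b1} we have $h\le h_\Gamma$. By \eqref{close}, $h$ coincides near each $\alpha$ with the indicator of $G_\alpha$. The circle is connected, so either $h\equiv-\infty$, or $h$ is finite and continuous with $h''+h\ge0$.

Suppose $h\equiv-\infty$. Using \eqref{close} with $\alpha=\pm\pi/2$, we see that $G$ decays exponentially along the line $\Re\xi=R_0+1$. A function of exponential type in a closed half-plane that decays exponentially on the boundary vanishes identically (Carlson's theorem, \cite[\S5.8]{ti}). This contradicts $M\not\equiv0$. Hence $h$ is the support function of a non-empty compact convex set $I$, and $I\subset\Gamma$ because $h\le h_\Gamma$.

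\emph{Step 3. The zeros.}
By assumption $\tilde G(\xi)=G(\xi)/\sin\pi\nu(\xi)$ is holomorphic for large $\Re\xi$. Outside discs of a fixed small radius around its zeros, $|\sin\pi\nu(\xi)|$ is comparable to $e^{\pi E|\Im\xi|}$. Using the maximum principle inside these discs, we see that $\tilde G$ is of exponential type in $|\arg\xi|<\pi/8$. For $\vartheta\ne0$ its indicator is
$$
\tilde h(\vartheta)=h(\vartheta)-\pi E|\sin\vartheta|,
$$
and by continuity this also holds at $\vartheta=0$. From $\tilde h''+\tilde h\ge0$ we get $\tilde h'(+0)\ge\tilde h'(-0)$, that is,
$$
h'(+0)-h'(-0)\ge2\pi E=L.
$$
Thus $I\subset\Gamma$ has a face parallel to $e_2$ of length at least $L$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{weak}}

Let $a$ and $a'=a-Le_2$ be the end points in Theorem \ref{main}. For $g$ supported at $a$, the function $Kg$ describes a wave that is emitted at $a$ and absorbed at $a'$. A real potential can neither emit nor absorb, so we first find a source with zero net flux. We then replace the two singularities by potentials.

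\subsection{A source without flux}

\begin{prop}\label{p3}
For any $\lambda\in\R$ and $a\in\R^2$ there exist $m\ge1$ and a polynomial $\Pi$ of degree less than $m$ such that
$$
g=(p_1+ip_2)^m\delta_a+\Pi(p_2)\delta_a
$$
satisfies $\langle g,Qg\rangle=0$.
\end{prop}

\begin{proof}
We claim that the Hermitian form $\langle g,Qg\rangle$ takes both signs on the span of $p_2^n\delta_a$, $n\in\mathbb N_0$. Put $k(t)=(Q\delta_a)(a+te_2)$. By \eqref{key}, $k$ is real analytic on $(-L,L)$ and diverges logarithmically as $t\to\pm L$. Since $Q$ commutes with $p_2$,
$$
\langle p_2^l\delta_a,Qp_2^n\delta_a\rangle=\mu_{l+n},\qquad\mu_n:=(-i)^nk^{(n)}(0).
$$
Suppose the form is semidefinite. By Hamburger's theorem there are a sign and a positive measure $\mu$ on $\R$ with $\mu_n=\pm\int\eta^n\,d\mu(\eta)$ for all $n$. Analyticity of $k$ gives $|\mu_n|\le C^{n+1}n!$, so that $\int e^{\delta|\eta|}d\mu<\infty$ for some $\delta>0$. Then $\pm\int e^{it\eta}\,d\mu(\eta)$ is real analytic and bounded on $\R$, and it has the same Taylor series at $0$ as $k$. It therefore equals $k$ on $(-L,L)$. This contradicts the divergence of $k$, and proves the claim.

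Choose $g_\pm$ in the above span with $\pm\langle g_\pm,Qg_\pm\rangle>0$, and let $m$ exceed their orders. For $T>0$ consider
$$
g_t=(p_1+ip_2)^m\delta_a+T\bigl((1-t)g_++tg_-\bigr),\qquad 0\le t\le1.
$$
If $T$ is large, $\langle g_t,Qg_t\rangle$ is positive at $t=0$ and negative at $t=1$. Hence it vanishes for some $t$.
\end{proof}

\subsection{Removal of the singularities}

\begin{proof}[Proof of Theorem \ref{main}]
Take $g$ and $m$ from Proposition \ref{p3}, and set $\psi=Kg$. By \eqref{key},
$$
(H_0-\lambda)\psi=g-Sg.
$$
By Lemma \ref{source}, $\psi$ coincides with a Schwartz function outside any neighborhood of $\{a,a'\}$, and it has zero flux around each of the two points. The distribution $-Sg$ is a non-zero multiple of the translate of $g$ to $a'$. Hence \eqref{sing} applies at both points, and it is enough to describe the construction near $a$.

Choose a real polynomial $\Lambda$ with $\Lambda(a)=0$ and $A(x)=A_1(x-a)+\nabla\Lambda(x)$, where $A_1$ is the symmetric gauge of Subsection 2.2. Define
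$$
u^{\rm out}_\varepsilon(y)=c_m^{-1}\varepsilon^m(e^{-i\Lambda}\psi)(a+\varepsilon y).
$$
In the variable $y$ the vector potential is $A_b$ with $b=\varepsilon^2$. On $Z=\{1\le r\le2\}$ the function $u_\varepsilon^{\rm out}$ is $b$-admissible, by \eqref{div} and the vanishing of the flux. By \eqref{sing} it converges in $C^\infty(Z)$ to $u_0=r^{-m}e^{im\omega}$.

Next fix a smooth positive function $P$ on $(0,2]$ with $P=r^m$ near $0$ and $P=r^{-m}$ on $[1,2]$. The function $u^{\rm in}=P(r)e^{im\omega}$ is smooth on the disc $r\le2$ and equals $u_0$ on $Z$. It satisfies $(\nabla-iA_b)^2u^{\rm in}=W_bu^{\rm in}$ with
$$
W_b=\frac{P''+P'/r}P-\Bigl(\frac mr-\frac{br}2\Bigr)^2.
$$
The function $W_b$ is real and smooth, since it equals $mb-b^2r^2/4$ near the origin.

Fix $\varepsilon$ so small that Lemma \ref{glue} applies with $b_0=0$, and that the closed discs of radius $2\varepsilon$ around $a$ and $a'$ are disjoint and contained in $U$. Let $u$ and $\gamma$ be given by the lemma, and extend $u$ by $e^{i\gamma}u^{\rm in}$ for $r\le1$. Then $u$ is smooth on $r\le2$, and $(\nabla-iA_b)^2u=Wu$ for a smooth real function $W$. On $r\le1$ this holds with $W=W_b$. On $Z$ it holds because $u\ne0$ and $\dv j_b(u)=0$.

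Undo the scaling and the gauge transformation, and replace $\psi$ on $|x-a|\le2\varepsilon$ by the resulting function. Do the same at $a'$. Since $u-u_\varepsilon^{\rm out}$ is flat on $r=2$, we obtain a non-zero $\phi\in\mathcal S$ that equals $\psi$ outside the two discs.

On each disc $(H_0-\lambda)\phi=-q\phi$ with $q$ smooth and real. On the boundary circles $\phi\ne0$ and $(H_0-\lambda)\phi$ is flat, so $q$ is flat there. Extending $q$ by zero gives a real-valued $q\in C_0^\infty(U)$ with $(H_0+q)\phi=\lambda\phi$.
\end{proof}

\subsection{Weak electric fields}

\begin{proof}[Proof of Theorem \ref{weak}]
We work in the symmetric gauge centered at the origin, and indicate the dependence on $E$ by writing $H_0(E)$, $K_E$ and $S_E$. By rotation invariance there is a smooth eigenfunction $\psi_0=P(r)e^{im\omega}$ of $H_0(0)+q_0$ with eigenvalue $\lambda$ and with $P$ real. The zeros of $P$ in $r>0$ are isolated. Changing the sign of $P$ if necessary, we can find a closed annulus $Z\subset\{R_1<r<R_2\}$ on which $P>0$ and $m\ne r^2/2$.

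For the outer solution, note that $S_0=e^{2\pi i(\lambda-1/2)}$ is a scalar different from $1$. Put
$$
g=-(1-S_0)^{-1}q_0\psi_0\in C_0^\infty(\{r<R_1\}),\qquad u_E^{\rm out}=K_Eg\in\mathcal S.
$$
Since $\lambda$ is in the resolvent set of $H_0(0)$, \eqref{key} gives $K_0g=\psi_0$. As $E\to0$, the operators $H_0(E)$ converge to $H_0(0)$ on a common core. Their propagators therefore converge strongly, and $u^{\rm out}_E\to\psi_0$ in $\mathcal H$. Moreover
$$
(H_0(E)-\lambda)u_E^{\rm out}=(1-S_E)g
$$
converges in $C^\infty$, and is supported in $r<R_1$ for small $E$. By elliptic regularity $u_E^{\rm out}\to\psi_0$ in $C^\infty(Z)$. Its current is divergence free for $r>R_1$ and decays rapidly, so $u_E^{\rm out}$ is $1$-admissible on $Z$.

For the inner solution, choose $R_3>R_2$ such that $\lambda$ is not a Dirichlet eigenvalue of $H_0(0)+q_0$ on $\{r<R_3\}$. Separation of variables shows that this excludes only countably many radii. For small $E$ the problem
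$$
(H_0(E)+q_0-\lambda)u_E^{\rm in}=0\ \text{ for }r<R_3,\qquad u_E^{\rm in}=\psi_0\ \text{ for }r=R_3
$$
has a unique solution, and $u_E^{\rm in}\to\psi_0$ in $C^\infty(Z)$. Its current is divergence free on the whole disc, so it too is $1$-admissible on $Z$.

Now apply Lemma \ref{glue} with $b=b_0=1$. We obtain $\phi_E\in\mathcal S$ that equals $e^{i\gamma_E}u_E^{\rm in}$ in the inner component of $\R^2\setminus Z$ and $u_E^{\rm out}$ in the outer one. On $Z$ it has no zeros, its current is divergence free, and it converges to $\psi_0$ in $C^\infty(Z)$. Set
$$
w_E=-(H_0(E)-\lambda)\phi_E/\phi_E\ \text{ on }Z,\qquad w_E=0\ \text{ elsewhere}.
$$
Then $w_E$ is real by \eqref{div}, and it is flat on $\partial Z$. It tends to $0$ with all derivatives, because $(H_0(0)-\lambda)\psi_0=0$ on $Z$. By construction $(H_0(E)+q_0+w_E)\phi_E=\lambda\phi_E$.
\end{proof}

\end{document}
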